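\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\sign}{\mathrm{sign}}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Exact Cost of Differential Privacy\\ for Gaussian Estimation in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study estimation of the mean of a $d$-dimensional Gaussian from $n$ samples under $(\eps,\delta)$-differential privacy. The order of the optimal error is known. We find its leading constant in the regime where privacy, rather than sampling, is the main source of error. If $d/\eps\ll n\ll d/\eps^2$, and $\delta\le 1/n$ is not extremely small, the minimax squared error over a ball is $(2\pi+o(1))\,d^2/(n\eps)^2$. A companion formula covers the case where the error stays of constant order. The lower bound holds in finite samples for every private estimator. We attain it with an exponential mechanism that runs at twice the inverse temperature allowed by its usual analysis. The same construction gives the exact constants for linear regression and for binary models, including Logistic and Probit, under Gaussian features.
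\end{abstract}

\section{Introduction}

\subsection{Motivation}
Differential privacy \cite{DMNS} limits how much an estimator can reveal about any one record. Its statistical cost grows with the dimension, and the standard problem on which this cost is measured is estimation of a Gaussian mean. A decade of work has shown that, up to constant or logarithmic factors, the optimal squared error is $d/n+d^2/(n\eps)^2$, e.g., \cite{DSSUV,KLSU,BGSUZ,HKMN}.

The first term is the error of the sample mean, and its constant can be attained privately \cite{CDMM}. To our knowledge, the constant in the second term has not been determined. It matters because, when this term dominates, the required sample size is proportional to its square root. Without it, one cannot tell whether a given mechanism could be improved by one percent or by a factor of ten.

This paper shows that the constant is $2\pi$. The lower bound is short. The difficulty lies in attaining it, because the usual tools for building private estimators each lose at least a constant factor, while privacy must hold for all data sets, including those that look nothing like a Gaussian sample.

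Section \ref{sec:form} sets up the problem, Section \ref{sec:over} lists the results, and Section \ref{sec:prior} compares them with earlier work.

\medskip
\noindent\textbf{Notation.}~~We write $|x|$ for the Euclidean norm, $\|A\|$ for the operator norm of a matrix, and $\|\nu\|$ for the total mass of $|\nu|$ when $\nu$ is a signed measure. The unit point mass at $x$ is $[x]$, and $t_\pm=\max\{\pm t,0\}$. Throughout, $G\sim\Nn(0,1)$ has distribution function $\Phi$, and $Z\sim\Nn(0,I_d)$. Limits are taken as $d\to\infty$. The constants $c,C>0$ depend only on parameters that are held fixed, and may change from line to line.

\subsection{Problem statement}\label{sec:form}
\noindent\textbf{Models.}~The data set $X$ consists of $n$ independent records whose law depends on an unknown $\theta\in\Theta\subset\R^d$. Our main model is the first of the following three. Each comes with a constant $J$.

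\begin{itemize}
\item \emph{Gaussian mean:} a record is $x\sim\Nn(\theta,I_d)$. Here $\Theta=\{|\theta|\le R\}$ and $J=1$.
\item \emph{Linear:} a record is $(x,y)$, where $x\sim\Nn(0,I_d)$ and $y\mid x\sim\Nn(\theta\cdot x,\sigma^2)$. Here $\Theta=\{|\theta|\le R\}$ and $J=\sqrt{2/\pi}/\sigma$.
\item \emph{Binary:} a record is $(x,y)$, where $x\sim\Nn(0,I_d)$, $y\in\{\pm1\}$ and $\Pro(y=1\mid x)=F(\theta\cdot x)$. The link $F$ is nondecreasing and nonconstant, with a bounded continuous derivative. Here $\Theta$ is the unit sphere, $R=1$ and $J=2\,\E F'(G)$.
\end{itemize}
The quantities $R,\sigma>0$ and $F$ are fixed and known.

\medskip
\noindent\textbf{Estimators.}~Two data sets are \emph{neighbors} if they differ in one record. A randomized map $M$ into $\R^d$ is \emph{$(\eps,\delta)$-private} if
\[
\Pro(M(X)\in E)\le e^{\eps}\,\Pro(M(X')\in E)+\delta
\]
for all neighbors $X,X'$ and all Borel sets $E$. We place no restriction on running time.

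\medskip
\noindent\textbf{Performance measure.}~We study the minimax risk
\[
\Rc:=\inf_{M\ (\eps,\delta)\text{-private}}\ \sup_{\theta\in\Theta}\ \E_\theta|M(X)-\theta|^2,
\qquad\text{and we set}\qquad r:=\frac{\sqrt{2\pi}\,d}{n\eps}.
\]

\noindent\textbf{Asymptotic regime.}~The parameters $n,\eps,\delta$ depend on $d$.
\begin{ass}[Privacy-dominated regime]\label{ass}
As $d\to\infty$,
\[
\text{(a)}\quad \frac nd\to\infty,\quad \frac{n\eps^2}{d}\to0;\qquad\qquad
\text{(b)}\quad 0<\delta\le\frac1n,\quad \log(1/\delta)\sqrt{\frac{\log n}{d}}\to0 .
\]
\end{ass}
\noindent Part (a) says that the sampling error $\sqrt{d/n}$ tends to zero and is $o(r)$. It forces $\eps\to0$. Part (b) allows every $\delta=n^{-C}$ with $C\ge1$, provided that $\log^3n=o(d)$.

\subsection{Contributions and organization}\label{sec:over}
\begin{itemize}
\item \textbf{Exact risk}:~For the Gaussian mean, we prove that $\Rc=(1+o(1))R^2r^2/(R^2+r^2)$. See Section \ref{sec:main}.
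\item \textbf{Fundamental limits}:~We give an explicit finite-sample lower bound for all private estimators in the three models. See Section \ref{sec:lower}.
\item \textbf{Optimal mechanism}:~We construct an estimator that attains the bound. The main step shows that the normalizing constant of a certain exponential mechanism consumes a vanishing share of the privacy budget. See Section \ref{sec:mech}.
\item \textbf{Regression}:~Under a mild additional condition, the risk in the Linear and Binary models is $(1+o(1))\,r^2/J^2$. See Section \ref{sec:cases}.
\end{itemize}

\subsection{Related work}\label{sec:prior}
Three lines of research are closest to this paper.

\medskip
\noindent\emph{(a)\,Rates for private estimation.} Lower bounds come from fingerprinting codes and tracing attacks \cite{BUV,DSSUV}. They were adapted to Gaussian means in \cite{KLSU}, and to regression and general parametric models in \cite{CWZ,CWZscore}. Our lower bound refines this method. Upper bounds for the mean that match up to constant or logarithmic factors appear in \cite{KLSU,BGSUZ,LKO,HKMN}, and for linear regression in \cite{CWZ,LKO}. The recent result \cite[Theorem 1.2]{CDMM} obtains the optimal constant in front of the non-private term. Ours is the complementary result for the private term.

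\medskip
\noindent\emph{(b)\,Sharp analysis of private mechanisms.} Dwork, Tankala and Zhang \cite{DTZ} compute the limiting error of output perturbation, objective perturbation and noisy gradient descent for regression with $n$ proportional to $d$. The Gaussian mechanism is shown in \cite{DSZ,WBP} to have high-dimensional optimality properties among mechanisms that add noise to a query. These results concern particular algorithms or classes of algorithms, whereas we optimize over all of them. Our regime also differs from that of \cite{DTZ}, since we assume $n/d\to\infty$.

\medskip
\noindent\emph{(c)\,Depth-based mechanisms and stable filters.} Our estimator is assembled from known parts. It uses the exponential mechanism \cite{MT} with a score of Stahel--Donoho type, and its output resembles the $K$-norm noise of \cite{HT}. It also uses propose-test-release \cite{DL}. Related combinations appear in \cite{BGSUZ,LKO,RS23}. We reweight the records before computing the score, in the spirit of \cite{TCKMS,BHS}. Our weights come from a version of the quadratic flow program that Raskhodnikova and Smith \cite{RS15} introduced for node privacy; see also \cite{ASSSU} for stable graph projections. What is new is an analysis in which none of these steps loses a constant factor.

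\section{Sharp risk guarantees}\label{sec:main}

\subsection{Definitions}
\noindent\textbf{Smoothed medians.}~Fix $b\in(0,1)$ and put
\[
f(t):=2\Phi(t/b)-1,\qquad \kappa:=\E f'(G)=\sqrt{\frac{2}{\pi(1+b^2)}}.
\]
The function $f$ is a smooth version of the sign. Let $\nu$ be a nonzero, finitely supported positive measure on $\R^d$. For a unit vector $w$, let $T_\nu(w)$ be the unique root $t$ of $\int f(w\cdot x-t)\dd\nu(x)=0$. Given $\beta>0$, define a score and a probability density on $\R^d$ by
\begin{equation}\label{eq:density}
q_\nu(m):=\max_{|w|=1}\big\{w\cdot m-T_\nu(w)\big\},\qquad p_\nu(m)\propto e^{-\beta q_\nu(m)}.
\end{equation}

\noindent\textbf{Regular measures.}~Let $\Fc$ be the class of functions
\[
\psi(z)=g(w\cdot z-t)\,(v\cdot z)^\ell,\qquad g\in\{f,f',f''\},\quad \ell\in\{0,1,2\},\quad |w|=|v|=1,\quad |t|\le1 .
\]
We call $\nu$ \emph{$\gamma$-regular about $\theta$} if
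\begin{equation}\label{eq:regular}
\sup_{\psi\in\Fc}\Big|\frac1n\int\psi(x-\theta)\dd\nu(x)-\E\psi(Z)\Big|\le\gamma .
\end{equation}
For fixed $\theta$ and $\gamma$, this property is preserved by convex combinations.

\subsection{The minimax risk}
\begin{thm}[Exact risk]\label{thm:main}
In the Gaussian mean model, under Assumption \ref{ass},
\[
\Rc=(1+o(1))\,\frac{R^2r^2}{R^2+r^2}.
\]
In particular, if also $n\eps/d\to\infty$, then $\Rc=(2\pi+o(1))\,d^2/(n\eps)^2$.
\end{thm}

We prove the theorem in Section \ref{sec:opt}, after some comments on its content. The estimator that attains it samples from \eqref{eq:density}.

\begin{remark}[The role of $\delta$]
The formula does not involve $\delta$. For comparison, clip the records at norm $(1+o(1))\sqrt d$ and release their mean through the classically calibrated Gaussian mechanism \cite[Theorem A.1]{DR}. The added noise has mean square $(8+o(1))\log(1.25/\delta)\,d^2/(n\eps)^2$, which exceeds $r^2$ by the factor $(4/\pi)\log(1.25/\delta)$.
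\end{remark}

\begin{remark}[Why $n\eps^2/d\to0$]
If $n\eps^2/d\to\infty$, then $r^2=o(d/n)$, and the formula falls below the non-private minimax risk. So some restriction of this kind is necessary. We do not determine the risk when $n\eps^2/d$ tends to a positive constant.
\end{remark}

\begin{remark}[Unbounded means]
Suppose that $n\eps/d\to\infty$. By \cite[Theorem 3.2]{BGSUZ}, an $(\eps,\delta)$-private estimator locates any $\theta\in\R^d$ within distance $1$, with probability at least $1-3e^{-d}$, using $O((d+\log(1/\delta))/\eps)=o(n)$ records. We can recenter the remaining records at this estimate and apply Theorem \ref{thm:main} with $R=1$. Outside an event of probability $3e^{-d}$, the conditional mean squared error is then at most $(1+o(1))r^2$, uniformly over $\theta\in\R^d$.
\end{remark}

\section{On optimal performance}\label{sec:opt}

\subsection{Fundamental limitations}\label{sec:lower}
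The following bound needs no asymptotic assumption, and it includes the case $\delta=0$.

\begin{thm}[Best achievable risk]\label{thm:lower}
In each of the three models, for all $d\ge2$, $n\geq1$ and $\eps,\delta\ge0$,
\[
\Rc\ \ge\ \frac{(1-\zeta)_+^2}{R^{-2}+\Lambda^2},\qquad\text{where}\qquad
\Lambda:=\frac{nJ(e^\eps-1)}{\sqrt{2\pi}\,(d-1)},\qquad \zeta:=\frac{nJ\delta R\sqrt d}{d-1}.
\]
\end{thm}

\begin{proof}
Let $M$ be private. Projecting $M$ onto the ball of radius $R$ preserves privacy and does not increase its error, so we assume $|M|\le R$. Draw $\theta$ uniformly from the sphere of radius $R$. Let $P_\theta$ be the projection onto $\theta^\perp$, and put
\[
N:=P_\theta M,\qquad \alpha:=\E[\theta\cdot M]/R^2,\qquad s^2:=\E|N|^2.
\]
By Jensen's inequality, the average risk of $M$ is at least $R^2(1-\alpha)^2+s^2$.

Given $\theta$, write a record as $(u,z)$, where $z=P_\theta x$ and $u$ consists of $\theta\cdot x$ and the response, if there is one. In all three models, $z$ is standard Gaussian on $\theta^\perp$ and independent of $u$. The score in a direction $v\perp\theta$ is $\xi(u)\,v\cdot z$, where $\xi$ equals, respectively,
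\[
1,\qquad (y-\theta\cdot x)/\sigma^2,\qquad yF'(\theta\cdot x)/\Pro(y\mid x).
\]
In each case $\E|\xi|=J$. Apply the divergence theorem on the sphere to the $C^1$ field $\theta\mapsto\E_\theta M$, and differentiate under the expectation. This gives
\begin{equation}\label{eq:div}
(d-1)\alpha=\sum_{i=1}^n\E\big[\xi(u_i)\,z_i\cdot N\big].
\end{equation}

Fix $\theta$ and $i$, and define $A_\pm:=\E_\theta[(z_i\cdot N)_\pm\mid u_i]$. Privacy implies that $\E h(M(X))\le e^\eps\E h(M(X'))+\delta\sup h$ for neighbors $X,X'$ and bounded $h\ge0$. We apply this twice to $h(M)=(z_i\cdot N)_+$, which is at most $R|z_i|$.

First, replace $z_i$ by $-z_i$ in the data set. Since $z_i$ is symmetric, we obtain
\[
A_+\le e^\eps A_-+\delta R\sqrt d .
\]
Second, replace the whole record $i$ by an independent copy. The new output has the same law as before and is independent of $(u_i,z_i)$. Since $\E G_+=1/\sqrt{2\pi}$, we obtain
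\[
A_+\le e^\eps\,\E_\theta|N|/\sqrt{2\pi}+\delta R\sqrt d .
\]
Together, these yield
\[
A_+-A_-\le(1-e^{-\eps})A_++e^{-\eps}\delta R\sqrt d\le\frac{e^\eps-1}{\sqrt{2\pi}}\,\E_\theta|N|+\delta R\sqrt d .
\]
The same bound holds for $A_--A_+$. Inserting it into \eqref{eq:div} gives $\alpha\le\Lambda s+\zeta$. By Cauchy--Schwarz,
\[
1-\zeta\le(1-\alpha)+\Lambda s\le\big(R^2(1-\alpha)^2+s^2\big)^{1/2}\big(R^{-2}+\Lambda^2\big)^{1/2}.
\]
The claim follows.
\end{proof}

\subsection{On the optimal mechanism}\label{sec:mech}
The proof of Theorem \ref{thm:lower} indicates what an optimal estimator of the mean must do. For the first use of privacy to be tight, reflecting a record must multiply the output density by about $e^{\eps}$ or $e^{-\eps}$, according to the side of a hyperplane on which the output falls. This points to a score built from medians of projections, as in \eqref{eq:density}.

The usual analysis of the exponential mechanism spends half of the budget on the score and half on the normalizing constant. Here that would multiply the risk by four. The next proposition shows that, for regular measures, the second half is not needed. Its proof is in Appendix \ref{app:key}.

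\begin{propo}[The normalizing constant is asymptotically free]\label{prop:key}
Put $\rho:=d/\beta$, and suppose that $d\to\infty$, $\gamma\to0$ and $\gamma/\rho\to0$. The following hold uniformly over $\theta$ and over all $\nu,\nu'$ that are $\gamma$-regular about $\theta$.
\begin{enumerate}
\item[(i)] If $Y\sim p_\nu$, then $\E|Y-\theta|^2=(1+o(1))\rho^2$ and $|\E Y-\theta|=o(\rho)$.
\item[(ii)] $\displaystyle\sup_{m\in\R^d}\Big|\log\frac{p_{\nu'}(m)}{p_\nu(m)}\Big|\le(1+o(1))\,\frac{\beta\,\|\nu'-\nu\|}{n\kappa}$.
\end{enumerate}
\end{propo}

It remains to enforce regularity. A private test can reject data sets that are about $\log(1/\delta)/\eps$ changes away from a typical sample. However, far fewer changes can destroy regularity, for example by repeating one record many times. We therefore downweight records that are unusually correlated.

\medskip
\noindent\textbf{Weights.}~Let $\tau:=C_1\sqrt{(\log n)/d}$, where $C_1$ is a large constant. Records with $|x_i|^2>2d$ receive weight $a_i=0$. For the remaining records, put $c_{ij}:=(|x_i\cdot x_j|/d-\tau)_+$ for $i\ne j$, and solve
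\begin{equation}\label{eq:flow}
\min\ \sum_i a_i^2\qquad\text{subject to}\qquad 0\le u_{ij}=u_{ji}\le c_{ij},\qquad a_i=1-\sum_{j\ne i}u_{ij}\ge0 .
\end{equation}
The optimal vector $a$ is unique by strict convexity. Set $\nu_X:=\sum_ia_i[x_i]$.

\medskip
\noindent\textbf{Typical data sets.}~Given $\gamma_0>0$, let $\Tc$ be the compact set of data sets such that
\begin{enumerate}
\item[(T1)] $|x_i|^2\le2d$ and $|x_i\cdot x_j|\le\tau d$ for all $i\ne j$;
\item[(T2)] $\sum_i[x_i]$ is $\gamma_0$-regular about some $\theta$ with $|\theta|\le R$.
\end{enumerate}
On $\Tc$ all weights equal $1$. We write $\dist$ for the Hamming distance between data sets. The next lemma is proved in Appendix \ref{app:filter}.

\begin{lem}[Lossless reweighting]\label{lem:filter}
For all neighbors $X,X'$, we have $\|\nu_X-\nu_{X'}\|\le2$. Moreover, suppose that $X^\circ$ satisfies \emph{(T1)}, and \emph{(T2)} with center $\theta$. If $\dist(X,X^\circ)\le k$, then $\nu_X$ is $\gamma$-regular about $\theta$ with $\gamma=\gamma_0+C(1+\tau k)d/n$.
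\end{lem}

The bound $2$ is the same as for unweighted data, so the weights cost nothing in privacy.

\medskip
\noindent\textbf{The mechanism.}~Fix $\eta\in(0,1/3)$, and set
\begin{equation}\label{eq:param}
k:=\Big\lceil\frac{4\log(1/\delta)}{\eta\eps}\Big\rceil,\qquad \beta:=\frac{(1-2\eta)\,n\kappa\eps}{2},\qquad\text{so that}\qquad \rho=\frac d\beta=\frac{\sqrt{1+b^2}}{1-2\eta}\,r .
\end{equation}
\begin{enumerate}
\item Draw a Laplace variable $L$ with scale $1/(\eta\eps)$. If $\dist(X,\Tc)+L>k/2$ or $\nu_X=0$, return $Y=0$.
\item Otherwise, return $Y\sim p_{\nu_X}$.
\end{enumerate}

We state the guarantee for nearly Gaussian records, as needed in Section \ref{sec:cases}. Call a random vector $x$ \emph{$(K,\gamma_1)$-admissible about $\theta$} if
\[
\sup_{|v|=1}\E e^{(v\cdot x)^2/K^2}\le2,\qquad \Pro(|x|^2>2d)\le n^{-3},\qquad \sup_{\psi\in\Fc}|\E\psi(x-\theta)-\E\psi(Z)|\le\gamma_1 .
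\]

\begin{thm}[Optimal mechanism]\label{thm:upper}
Let Assumption \ref{ass} hold with $r$ bounded. Fix $b,\eta,K,R$, and let $0\le\gamma_1=o(r)$. Take $\gamma_0=\gamma_1+C_2\sqrt{d/n}$, with $C_1,C_2$ sufficiently large constants. Then $Y$ is $(\eps,\delta)$-private for all large $d$. If the records are i.i.d.\ and $(K,\gamma_1)$-admissible about some $\theta$ with $|\theta|\le R$, there is an event $\Ec$ with $\Pro(\Ec^c)\le Cn^{-2}$ such that
\[
\E\big[|Y-\theta|^2\mid\Ec\big]=(1+o(1))\rho^2,\qquad \big|\E[Y-\theta\mid\Ec]\big|=o(\rho),
\]
uniformly over such distributions.
\end{thm}

\begin{proof}
We begin with accuracy. Let $\Ec$ be the event that (T1) holds, that $\sum_i[x_i]$ is $\gamma_0$-regular about the true $\theta$, and that $L\le k/2$.

The norm bounds in (T1) fail with probability at most $n^{-2}$. Given $x_i$ with $|x_i|^2\le2d$, the sub-Gaussian condition shows that $|x_i\cdot x_j|\le\tau d$ except with probability $n^{-4}$. By Lemma \ref{lem:conc}, regularity fails with probability at most $18e^{-d}=O(n^{-2})$. Finally, $\Pro(L>k/2)\le\delta^2\le n^{-2}$. Hence $\Pro(\Ec^c)\le Cn^{-2}$. In particular, $\Tc$ is nonempty for large $d$. On $\Ec$, the mechanism samples from $p_\nu$ with $\nu=\sum_i[x_i]$. Since $\gamma_0=o(r)$, Proposition \ref{prop:key}(i) applies.

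We turn to privacy. Let $X,X'$ be arbitrary neighbors, and let $A(X):=\Pro(\dist(X,\Tc)+L\le k/2)$. The distances of $X$ and $X'$ to $\Tc$ differ by at most $1$, so
\[
A(X)\le e^{\eta\eps}A(X'),\qquad 1-A(X)\le e^{\eta\eps}(1-A(X')).
\]
If $\dist(X,\Tc)>k$, then $A(X)\le\delta^2$, and the privacy inequality follows from the second bound.

Otherwise, $X$ and $X'$ are both within distance $k+1$ of the same element of $\Tc$. By Lemma \ref{lem:filter}, $\nu_X$ and $\nu_{X'}$ are $\gamma$-regular about a common center, where
\[
\gamma\le\gamma_0+Cd/n+C\tau\log(1/\delta)\,r=o(r)
\]
by Assumption \ref{ass}. In particular, both measures are nonzero. Proposition \ref{prop:key}(ii) and $\|\nu_X-\nu_{X'}\|\le2$ give
\[
\sup_m\Big|\log\frac{p_{\nu_X}(m)}{p_{\nu_{X'}}(m)}\Big|\le(1+o(1))(1-2\eta)\eps\le(1-\eta)\eps
\]
for large $d$. Combined with the bounds on $A$, this gives $\Pro(Y(X)\in E)\le e^\eps\,\Pro(Y(X')\in E)$ for every $E$.
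\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under Assumption \ref{ass}, Theorem \ref{thm:lower} has $\zeta\to0$ and $\Lambda=(1+o(1))/r$. This is the lower bound.

For the upper bound, pass to a subsequence along which either $r\to\infty$ or $r$ is bounded. In the first case, $M=0$ attains the claimed risk. In the second, $\Nn(\theta,I_d)$ is $(K,0)$-admissible about $\theta$ for large $d$, with $K$ depending only on $R$. Let $M$ be the projection of $\lambda Y$ onto $\Theta$, where $\lambda=R^2/(R^2+\rho^2)$. Theorem \ref{thm:upper} gives
\[
\E|M-\theta|^2\le(1+o(1))\lambda^2\rho^2+(1-\lambda)^2R^2+o\big(\lambda(1-\lambda)\rho R\big)+Cn^{-2}=(1+o(1))\frac{R^2\rho^2}{R^2+\rho^2}.
\]
Here we used $n^{-2}=o(r^2)$. By \eqref{eq:param}, $\rho/r$ is arbitrarily close to $1$ when $b$ and $\eta$ are small.
\end{proof}

\section{Regression models}\label{sec:cases}
Both regression problems reduce to estimating the mean of a nearly Gaussian vector, once a rough estimate of $\theta$ is available. The reduction needs the error to tend to zero slightly faster than before.

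\begin{cor}[Linear and Binary models]\label{cor:reg}
Let Assumption \ref{ass} hold, and suppose that $r\log^2(1/\delta)\to0$. Then $\Rc=(1+o(1))\,r^2/J^2$ in both models. That is,
\[
\Rc_{\rm Linear}=(1+o(1))\,\frac{\pi^2\sigma^2d^2}{n^2\eps^2},\qquad\qquad
\Rc_{\rm Binary}=(1+o(1))\,\frac{\pi\,d^2}{2\,(\E F'(G))^2\,n^2\eps^2}.
\]
\end{cor}

The proof is in Appendix \ref{app:reg}. The hypotheses hold, for example, with $\eps=d^{-1/4}$, $n=\lceil d^{11/8}\rceil$ and $\delta=n^{-2}$. For the Probit link, $J=1/\sqrt\pi$ and the risk is $(2\pi^2+o(1))\,d^2/(n\eps)^2$. In all three models, the risk is governed by $J=\E|\xi|$, whereas the non-private risk is governed by the Fisher information $\E\xi^2$.

\section{Conclusion}
We have determined the exact minimax risk of $(\eps,\delta)$-private Gaussian mean estimation, and of two regression problems, when the dimension grows and privacy dominates the error. Three questions remain open. The first is the risk when $n\eps^2/d$ tends to a positive constant. The second is whether the constant $2\pi$ can be attained with $\delta=0$, where Theorem \ref{thm:lower} still applies but our test does not. The third is whether it can be attained in polynomial time: we have no efficient implementation of the mechanism in Section \ref{sec:mech}.

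\appendix
\section{Proof of Proposition \ref{prop:key}}\label{app:key}
Translating $\nu$ translates $p_\nu$ by the same vector, so we take $\theta=0$. We drop the subscript $\nu$ and let $Y\sim p$. All estimates are uniform over $\gamma$-regular measures.

The plan is to show that the maximizing direction in \eqref{eq:density}, evaluated at $m=Y$, is nearly as likely to fall on either side of any fixed hyperplane through the origin. The first-order effect of a record on the normalizing constant then averages out.

\subsection{The median is nearly linear}
For $|t|\le1$, we have $\E f(G-t)=1-2\Phi(t/\sqrt{1+b^2})$. Hence \eqref{eq:regular} and the monotonicity of $f$ give $|T(w)|\le C\gamma$. Define
\[
I_v(g,\ell):=\frac1n\int g\big(w\cdot x-T(w)\big)(v\cdot x)^\ell\dd\nu(x).
\]
The expectation $\E\psi(Z)$ is Lipschitz in $t$, uniformly over $\Fc$. Therefore $I_v(g,\ell)=\E[g(w\cdot Z)(v\cdot Z)^\ell]+O(\gamma)$. All these quantities are bounded. Since $f'$ is even and $f''$ is odd,
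\begin{equation}\label{eq:moments}
I_v(f',0)=\kappa+O(\gamma),\qquad I_v(f',1)=O(\gamma),\qquad I_v(f'',2)=O(\gamma).
\end{equation}

By the implicit function theorem, $T$ is smooth. Let $v\perp w$, and differentiate the equation defining $T$ twice along the great circle $w_s=w\cos s+v\sin s$. At $s=0$,
\begin{align*}
I_v(f',0)\,T'&=I_v(f',1),\\
I_v(f',0)\,T''&=I_v(f'',2)-2T'I_v(f'',1)+(T')^2I_v(f'',0)-I_w(f',1).
\end{align*}
By \eqref{eq:moments}, $T'$ and $T''$ are $O(\gamma)$.

Extend $T$ to the homogeneous function $h(u)=|u|\,T(u/|u|)$, and put $H(w):=\nabla^2h(w)$. Then $H(w)w=0$ and $v^\top H(w)v=T''+T$. We conclude that, for some $\Gamma=C\gamma=o(\rho)$,
\begin{equation}\label{eq:Gamma}
|T(w)|\le\Gamma,\qquad\|H(w)\|\le\Gamma\qquad\text{for all unit vectors }w .
\end{equation}

\subsection{Accuracy}
By \eqref{eq:Gamma}, $\big|q(m)-|m|\big|\le\Gamma$. Let $p_0(m)\propto e^{-\beta|m|}$. Then $p\le e^{2\beta\Gamma}p_0=e^{o(d)}p_0$.

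Under $p_0$, the variable $\beta|Y|$ has the Gamma law with shape $d$. Thus, under $p$, for every $t>0$,
\[
\Pro\big(\big||Y|/\rho-1\big|\ge t\big)\le2\exp\big\{2\beta\Gamma-d\,(t-\log(1+t))\big\}.
\]
It follows that $|Y|/\rho\to1$ in $L^2$, and hence also $q(Y)/\rho\to1$ in $L^2$.

Under $p_0$, we also have $\E e^{s\beta v\cdot Y}=(1-s^2)^{-(d+1)/2}$ for unit $v$ and $0<s<1$, because $\beta Y$ is distributed as $\sqrt V Z$ with an independent $V\sim\chi^2_{d+1}$. So, under $p$, Jensen's inequality gives
\[
\frac{v\cdot\E Y}{\rho}\le\frac{2\Gamma}{s\rho}-\frac{d+1}{2ds}\log(1-s^2).
\]
Letting $d\to\infty$ and then $s\to0$ proves part (i).

\subsection{Derivatives of the score}
The function $q$ is convex and Lipschitz, and every maximizer in \eqref{eq:density} is a subgradient. The maximizer $w(m)$ is therefore unique for almost every $m$.

More is true when $q(m)>\Gamma$. Let $w$ be a maximizer, and consider $\phi(s):=w_s\cdot m-T(w_s)-q(m)$ along a great circle through $w$. Then $\phi(0)=\phi'(0)=0$, and $\phi''+\phi=-(T''+T+q(m))<0$. Consequently,
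\[
\phi(s)=\int_0^s\sin(s-t)\,(\phi''+\phi)(t)\dd t<0\qquad\text{for }0<s\le\pi .
\]
The maximizer is thus unique and nondegenerate. By the implicit function theorem, $w(m)$ is smooth on $\{q>\Gamma\}$, and $\nabla q=w$ there. Differentiating the first-order condition $m=\nabla h(w)+q\,w$ gives
\begin{equation}\label{eq:hess}
\nabla^2q=\big(qI+H(w)\big)^{-1}\big(I-ww^\top\big)\qquad\text{on }\{q>\Gamma\}.
\end{equation}

\subsection{The maximizing direction is balanced}
\begin{lem}\label{lem:balance}
$\sup_{x\in\R^d}\big|\E f(x\cdot w(Y))\big|\to0$.
\end{lem}

\begin{proof}
We use Stein's method \cite{Stein}. Fix $x\ne0$, and put $S:=x\cdot w(Y)$ and $\varsigma^2:=|x|^2/d$. Choose a smooth $\chi:\R\to[0,1]$ that vanishes below $\rho/4$, equals $1$ above $\rho/2$, and satisfies $|\chi'|\le C/\rho$. For any $C^1$ function $\omega$, the vector field
\[
m\mapsto x\,\omega\big(x\cdot w(m)\big)\,\chi(q(m))\,e^{-\beta q(m)}
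\]
is $C^1$ on $\R^d$ and decays exponentially, together with its derivative. Its divergence integrates to zero. Dividing this identity by $\beta$, we get
\begin{equation}\label{eq:stein}
\E\big[(\chi-\chi'/\beta)\,S\,\omega(S)\big]=\varsigma^2\,\E\big[B\,\omega'(S)\big],\qquad B:=\frac{\chi\;x^\top\nabla^2q\,x}{\beta\varsigma^2}.
\end{equation}
Here $\chi$ and $\chi'$ are evaluated at $q(Y)$, and $|\chi'|/\beta\le C/d$. By \eqref{eq:Gamma} and \eqref{eq:hess},
\[
B=\big(1+O(\Gamma/\rho)\big)\,\chi\,\Big(1-\frac{S^2}{|x|^2}\Big)\frac{\rho}{q(Y)},\qquad\text{so that}\qquad 0\le B\le5
\]
for large $d$.

First take $\omega(s)=s$ in \eqref{eq:stein}. Since $|S|\le|x|$, this gives $\E[\chi S^2]/|x|^2\le C/d$. As $q(Y)/\rho\to1$ in probability, we deduce that $\E|1-\chi|\to0$ and $\E|B-1|\to0$, uniformly in $x$.

Next take
\[
\omega(s)=\varsigma^{-2}e^{s^2/2\varsigma^2}\int_s^\infty f(t)\,e^{-t^2/2\varsigma^2}\dd t ,
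\]
which solves $s\,\omega(s)-\varsigma^2\omega'(s)=f(s)$. Since $f$ is odd, $\omega$ is even. For $s>0$, the bound $|sf(t)|\le t$ on $t\ge s$ gives $|s\,\omega(s)|\le1$. Hence $|s\,\omega(s)|\le1$ and $\varsigma^2|\omega'(s)|\le2$ for all $s$, whatever the value of $\varsigma$. Using \eqref{eq:stein} once more,
\[
|\E f(S)|=\Big|\E\big[(1-\chi+\chi'/\beta)\,S\,\omega(S)\big]+\E\big[(B-1)\,\varsigma^2\omega'(S)\big]\Big|\le\E|1-\chi|+\frac Cd+2\,\E|B-1| .
\]
The right-hand side tends to zero uniformly in $x$.
\end{proof}

\subsection{Completing the proof}
For $t\in[0,1]$, the measure $\nu_t:=(1-t)\nu+t\nu'$ is $\gamma$-regular about $0$. We write $T_t,q_t,w_t$ for the associated objects, and put $D:=\|\nu'-\nu\|/(n\kappa)$. Implicit differentiation, \eqref{eq:moments} and \eqref{eq:Gamma} give
\begin{equation}\label{eq:dT}
\partial_tT_t(w)=\frac{\int f(w\cdot x-T_t(w))\dd(\nu'-\nu)(x)}{\int f'(w\cdot x-T_t(w))\dd\nu_t(x)}
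=\frac1{n\kappa}\int f(w\cdot x)\dd(\nu'-\nu)(x)+O(\gamma D).
\end{equation}
Since $|f|\le1$, we have $|\partial_tT_t|\le(1+o(1))D$. Therefore $q_t(m)$ is Lipschitz in $t$ with this constant, and
\[
\sup_m|q_1(m)-q_0(m)|\le(1+o(1))D .
\]

Let $W_t:=\int e^{-\beta q_t(m)}\dd m$. At every $m$ with a unique maximizer, the envelope theorem gives $\partial_tq_t(m)=-(\partial_tT_t)(w_t(m))$. By dominated convergence, \eqref{eq:dT} and Lemma \ref{lem:balance},
\[
\frac{\mathrm d}{\mathrm dt}\log W_t=\beta\,\E_{Y\sim p_{\nu_t}}\big[(\partial_tT_t)(w_t(Y))\big]=o(\beta D),
\]
uniformly in $t$. Part (ii) now follows from $\log(p_{\nu'}/p_\nu)=-\beta(q_1-q_0)-\log(W_1/W_0)$. \qed

\section{Proof of Lemma \ref{lem:filter}}\label{app:filter}
\subsection{Stability of the weights}
The constraints in \eqref{eq:flow} are linear, so Lagrange multipliers exist. Write the objective as $\frac12\sum_ia_i^2$, and let $\pi_i$ be $a_i$ minus the multiplier of the constraint $a_i\ge0$. The optimality conditions say that $a_i=(\pi_i)_+$ and
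\begin{equation}\label{eq:kkt}
\pi_i+\pi_j>0\ \Rightarrow\ u_{ij}=c_{ij},\qquad\qquad \pi_i+\pi_j<0\ \Rightarrow\ u_{ij}=0 .
\end{equation}
In particular, $u_{ij}=c_{ij}$ whenever $a_i,a_j>0$. Therefore
\begin{equation}\label{eq:degree}
\sum_{j\ne i:\ a_j>0}c_{ij}\le1\qquad\text{whenever }a_i>0 .
\end{equation}

We claim that deleting a record changes the weight vector by at most $1$ in $\ell_1$, where a deleted record has weight zero. Let $*$ be the deleted index. If $|x_*|^2>2d$, nothing changes. Otherwise, let $(a',u',\pi')$ solve the program without $x_*$, and put $s_i:=\sign(\pi_i-\pi_i')$ for $i\ne*$.

If $s_i+s_j>0$, then $\pi_i+\pi_j>\pi'_i+\pi'_j$. So either $\pi_i+\pi_j>0$ or $\pi'_i+\pi'_j<0$, and in both cases \eqref{eq:kkt} gives $u_{ij}\ge u'_{ij}$. The case $s_i+s_j<0$ is symmetric. Thus $(s_i+s_j)(u_{ij}-u'_{ij})\ge0$ for every pair, and
\[
\sum_{i\ne*}|a_i-a_i'|=\sum_{i\ne*}s_i(a_i-a_i')
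=-\sum_{i\ne*}s_iu_{i*}-\sum_{\substack{i<j\\ i,j\ne*}}(s_i+s_j)(u_{ij}-u'_{ij})\le\sum_{i\ne*}u_{i*}=1-a_* .
\]
The weight of the deleted record itself changes by $a_*$, which proves the claim. Replacing a record is one deletion followed by one insertion, so $\|\nu_X-\nu_{X'}\|\le2$.

\subsection{Regularity near a typical data set}
Let $U$ be the set of at most $k$ indices at which $X$ and $X^\circ$ differ. Then
\[
\nu_X-\sum_i[x_i^\circ]=\sum_{i\in U}a_i[x_i]-\sum_ia_i^\circ[x_i^\circ],
\]
where $a_i^\circ=1$ on $U$ and $a_i^\circ=1-a_i$ off $U$. Clearly $\sum_{i\in U}a_i\le k$. The claim above, applied to $k$ deletions and $k$ insertions, gives $\sum_ia_i^\circ\le2k$.

Each of the two sums on the right has the form $\sum_i\lambda_i[y_i]$, with $0<\lambda_i\le1$, $\sum_i\lambda_i\le2k$, $|y_i|^2\le2d$ and
\[
\sum_{j\ne i}\big(|y_i\cdot y_j|/d-\tau\big)_+\le1 .
\]
The last bound is \eqref{eq:degree} for the first sum and (T1) for the second. The matrix $\sum_i\lambda_iy_iy_i^\top$ has the same nonzero eigenvalues as $(\lambda_j\,y_i\cdot y_j)_{i,j}$. Bounding these by the largest absolute row sum, we obtain
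\[
\Big\|\sum_i\lambda_iy_iy_i^\top\Big\|\le\max_i\sum_j\lambda_j|y_i\cdot y_j|\le(3+2\tau k)\,d .
\]
Every $\psi\in\Fc$ satisfies $|\psi(x-\theta)|\le C(1+(v\cdot x)^2)$. Hence each sum changes $\int\psi(x-\theta)\dd\nu$ by at most $C(k+d+\tau kd)$. Since $\tau d\ge1$, the lemma follows. \qed

\section{Uniform concentration}
\begin{lem}\label{lem:conc}
Let $n\ge d$ and $|\theta|\le R$. Let $x_1,\dots,x_n$ be i.i.d.\ with $\sup_{|v|=1}\E e^{(v\cdot x_1)^2/K^2}\le2$. With probability at least $1-18e^{-d}$,
\[
\sup_{\psi\in\Fc}\Big|\frac1n\sum_i\psi(x_i-\theta)-\E\psi(x_1-\theta)\Big|\le C\sqrt{d/n}.
\]
\end{lem}

\begin{proof}
Put $z_i=x_i-\theta$, and fix one of the nine pairs $(g,\ell)$. For fixed $(w,t)$, the deviation is a constant, a linear form or a quadratic form in $v$. At the cost of a factor $2$, we may therefore restrict $v$ to a $\frac14$-net of the sphere with at most $9^d$ points.

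Fix $v$ in the net and put $y_i=(v\cdot z_i)^\ell$, so that $\E e^{c|y_i|}\le C$. Write $y_i=y_i'+y_i''$, where $y_i'$ is $y_i$ clipped to $[-B,B]$ and $B=\sqrt{n/d}$. Then $\E e^{c|y_i''|}\le1+Ce^{-cB}$. By Markov's inequality, with probability at least $1-e^{-4d}$,
\[
\sum_i|y_i''|\le C(ne^{-cB}+d)\le C\sqrt{nd}.
\]
The same bound holds for $n\E|y_1''|$. As $g$ is bounded, this controls the contribution of the $y_i''$ for all $(w,t)$.

It remains to bound
\[
V:=\sup_{w,t}\Big|\sum_i\big(y_i'\,g(w\cdot z_i-t)-\E[y_i'\,g(w\cdot z_i-t)]\big)\Big|.
\]
The maps $s\mapsto y_i'\,(g(s/y_i')-g(0))$, taken to be zero if $y_i'=0$, are $C$-Lipschitz and vanish at $0$. Let $e_i$ be independent random signs. Symmetrization and the contraction principle \cite[Chapter 11]{BLM} give
\[
\E V\le C\,\E\Big|\sum_ie_iy_i'\,(z_i,1)\Big|\le C\big(n\,\E[y_1^2(|z_1|^2+1)]\big)^{1/2}\le C\sqrt{nd}.
\]
The summands in $V$ are bounded by $CB$ and have variance at most $C$. Talagrand's inequality \cite[Chapter 12]{BLM} then states that $V\le C(\E V+\sqrt{ns}+Bs)$ with probability at least $1-e^{-s}$. With $s=4d$, the bound is $C\sqrt{nd}$. A union bound over the net and the nine pairs completes the proof.
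\end{proof}

\section{Proof of Corollary \ref{cor:reg}}\label{app:reg}
The lower bound is Theorem \ref{thm:lower}, since $\zeta\to0$ and $\Lambda=(1+o(1))J/r\to\infty$. We prove the upper bound.

\medskip
\noindent\textbf{A pilot estimate.}~The mean of $yx$ is $\theta$ in the Linear model. In the Binary model it is $J\theta$, by Gaussian integration by parts. Take the first $\lfloor\eta n\rfloor$ records and clip each $y_ix_i$ to norm $C\sqrt{d\log n}$. Release their average through the $(\eps,\delta)$-private Gaussian mechanism. This adds noise of standard deviation $\sqrt{2\log(1.25/\delta)}/\eps$ times the $\ell_2$ sensitivity to each coordinate \cite[Theorem A.1]{DR}.

With probability $1-O(n^{-2})$, three things hold. No vector is clipped. The sampling error is at most $C\sqrt{d/n}$, by Bernstein's inequality and a net. The noise has norm at most $Cr\sqrt{\log n\,\log(1/\delta)}$. We normalize the output to a unit vector in the Binary model. This yields a private $\theta_0$ with
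\[
|\theta_0-\theta|\le\Delta:=Cr\log(1/\delta),\qquad \Delta^2=o(r).
\]

We condition on such a $\theta_0$. Each remaining record is mapped to a vector $\tilde x$ that is $(K,C\Delta^2)$-admissible about $Ju$, for a vector $u$ specified below with $|u|\le\Delta$. In both cases $\tilde x$ is $\pm x$ or a projection of it, so the first two conditions of admissibility are immediate. We check the third.

\medskip
\noindent\textbf{Linear model.}~Put $u=\theta-\theta_0$ and $\tilde x=\sign(y-\theta_0\cdot x)\,x$. Relative to $\Nn(0,I_d)$, the law of $\tilde x$ has density $2\Phi(u\cdot x/\sigma)$, and $\Nn(Ju,I_d)$ has density $\exp(Ju\cdot x-J^2|u|^2/2)$. Both equal $1+Ju\cdot x$ up to $O(|u|^2)$ in $L^2(\Nn(0,I_d))$. The functions $\psi(\cdot-Ju)$, $\psi\in\Fc$, are bounded in that space. Hence $|\E\psi(\tilde x-Ju)-\E\psi(Z)|\le C\Delta^2$.

\medskip
\noindent\textbf{Binary model.}~We work in the $(d-1)$-dimensional space $\theta_0^\perp$, with projection $P_0$. Put $u=P_0\theta$ and $\tilde x=P_0(yx)$. The vector $x'=yP_\theta x$ is standard Gaussian on $\theta^\perp$. It is independent of $y\,\theta\cdot x$, which has mean $J$. We have
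\[
\tilde x-Ju=P_0x'+(y\,\theta\cdot x-J)\,u,
\]
while $P_0x'+Gu$, with $G$ independent, is standard Gaussian on $\theta_0^\perp$. For each of these two vectors, expand $\psi$ to second order about $P_0x'$. The first-order terms have mean zero, and the remainders have expectation $O(|u|^2)$. So the two expectations differ by at most $C\Delta^2$.

\medskip
\noindent\textbf{The final estimate.}~Apply Theorem \ref{thm:upper} to the vectors $\tilde x_i$ with $\gamma_1=C\Delta^2$. Return the projection of $\theta_0+Y/J$ onto the ball of radius $R$. The two stages use disjoint records, and the second is private for every value of $\theta_0$. The whole estimator is therefore $(\eps,\delta)$-private.

In the Linear model, $\theta=\theta_0+u$. In the Binary model, $|\theta-\theta_0-u|=1-\theta\cdot\theta_0\le\Delta^2=o(r)$. In both cases, the error is at most $|Y-Ju|/J+o(r)$, and the exceptional events contribute $O(n^{-2})=o(r^2)$ to the risk. Thus
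\[
\Rc\le(1+o(1))\,\frac{1+b^2}{(1-2\eta)^2(1-\eta)^2}\cdot\frac{r^2}{J^2}.
\]
Letting $b,\eta\to0$ completes the proof. \qed

\end{document}
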